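# Nearly Minimax Optimal Verification of Kernel Machines with Untrusted Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In PAC verification, a verifier with a small trusted sample uses an untrusted prover to obtain a hypothesis of nearly optimal risk. Savings over learning are known for some special classes, but the sample complexity of verifying support vector machines, and convex learning in general, has remained open. We determine it up to the cube root of a logarithm. Consider a nonnegative convex 1-Lipschitz loss, at most one at the origin, on a Hilbert ball of radius $B$. Learning to accuracy $\varepsilon$ takes $\Theta(B^2/\varepsilon^2)$ samples in the worst case. We show that verification takes $O(B^{4/3}(\log B)^{1/3}/\varepsilon^2)$ trusted samples, for every distribution and in every dimension. The prover only sends an ordinary training set. The verifier runs stochastic gradient descent on it and checks the resulting optimality certificate with a spectral regularized test. We also prove that $\Omega(B^{4/3}/\varepsilon^2)$ trusted samples are necessary for the hinge loss, whatever the amount of interaction. The exponent $4/3$ is optimal for logistic and least squares regression as well. For the non-convex ramp loss and for large-margin halfspaces, verification is as costly as learning.

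## 1 Introduction

Suppose a client buys a predictor, or the data used to train one, from a provider it does not trust. A small validation set reveals the risk of the predictor. It does not reveal whether the predictor is close to the best in its class, because the optimal risk is unknown. Goldwasser et al. (2021) formalized this task as *PAC verification* and asked when it needs fewer samples than learning.

We answer their question for norm-constrained convex learning, which includes support vector machines (SVMs), kernel logistic regression and kernel least squares. For a norm bound $B$, the best upper bound we know of is the cost of learning without a prover, $O(B^2/\varepsilon^2)$. The best lower bound is $\Omega(B/\varepsilon^2)$, which follows from Mutreja and Shafer (2023). Neither has the correct exponent.

To see the difficulty, consider certifying optimality by testing whether the mean gradient is within $\varepsilon/B$ of a claimed value. A test based on the Euclidean norm is cheap when the covariance of the gradient is spread over many directions. It costs $B^2/\varepsilon^2$ samples when one direction has large variance.

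Our main observation is that such directions need not be tested to this accuracy. Because the loss is nonnegative, any suboptimal solution has a witnessing direction whose inner product with the stochastic gradient is bounded in $L^1$. We separate the two kinds of directions using a covariance estimate regularized at level $\lambda$. The large directions then cost $\log B/(\lambda\varepsilon^2)$ samples and the small ones cost $B^2\sqrt\lambda/\varepsilon^2$. Balancing the two costs gives the exponent $4/3$.

### 1.1 Contributions

(i) *A dimension-free protocol.* Every nonnegative convex Lipschitz problem can be verified with $O(B^{4/3}(\log B)^{1/3}/\varepsilon^2)$ trusted samples (Theorem 1). The protocol has one message, and the prover needs no more data than a learner.

(ii) *Lower bounds.* Verifying an SVM requires $\Omega(B^{4/3}/\varepsilon^2)$ trusted samples (Theorem 2). For fixed small $\varepsilon$, the bound $\Omega(B^{4/3})$ holds for every classification-calibrated convex loss, even when the verifier may output an arbitrary function (Theorem 3).

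(iii) *The role of convexity.* For the ramp loss and for large-margin halfspaces, a prover saves at most a constant factor (Theorem 5).

### 1.2 Related work

Goldwasser et al. (2021) gave a class with a quadratic gap between learning and approximate verification, and a class with essentially no gap. Mutreja and Shafer (2023) proved the lower bound $\Omega(\sqrt d/\varepsilon^2)$ for VC dimension $d$ and matched its dependence on $d$ for unions of intervals. They also verify statistical query algorithms whose queries induce a small partition of the domain. High-dimensional gradient queries generally do not have this property.

Gur et al. (2024) save labeled examples when the prover has membership queries. Here both parties see only random examples, and every example counts. Bun et al. (2026) relate PAC verification to identity testing against a class of distinguishers, and Ngo and Kim (2026) study non-interactive certificates for statistical algorithms. Kong and Valiant (2018) estimate the optimal risk of linear predictors from a sublinear sample under assumptions on the covariance. We make no such assumption.

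Several ingredients of our proofs come from earlier work.

- Bounding an optimality gap by averaged linearizations is the accuracy certificate of Nemirovski et al. (2010), which Lan et al. (2012) used for stochastic mirror descent.
- Testing a mean after regularized whitening goes back to Harchaoui et al. (2007). We use the device of Hagrass et al. (2024) and Mukherjee and Sriperumbudur (2025), who estimate the covariance on a separate sample and analyze a quadratic statistic conditionally on it.
- Treating heavy and light parts separately is also what produces the exponent $2/3$ in discrete closeness testing (Batu et al., 2013; Diakonikolas and Kane, 2016).
- Our lower bounds reduce verification to testing, as in Mutreja and Shafer (2023). They use sparse mixtures (Ingster and Suslina, 2003) and hidden-direction distributions (Diakonikolas et al., 2017). Kong and Valiant (2018) showed earlier that an ill-conditioned covariance can hide a good linear predictor.

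Sections 2 and 3 fix the notation and the problem. Section 4 presents the protocol and the main results, Section 5 discusses computation, and Section 6 concludes. The theorems are proved in Section 7, using auxiliary results from Appendix A.

## 2 Definitions, notations, and preliminaries

Throughout, $\mathcal H$ is a separable real Hilbert space, $B\ge2$, and $W=\{w\in\mathcal H:\|w\|\le B\}$. For $x\in\mathcal H$, the operator $x\otimes x$ maps $v$ to $\langle x,v\rangle x$. We write $\preceq$ for the positive semidefinite order and $S_\lambda=S+\lambda I$. The function $\operatorname{clip}$ is the projection of $\mathbb R$ onto $[-1,1]$. Logarithms are natural.

Given a distribution $P_0$ and a family $(P_v)$ with a prior $\pi$, let $\chi^2_M$ be the chi-square divergence of $\int P_v^M\,d\pi(v)$ from $P_0^M$. Expanding the square gives

$$
1+\chi_M^2=\mathbb E_{v,v'\sim\pi}\Big(\int\frac{dP_v}{dP_0}\frac{dP_{v'}}{dP_0}\,dP_0\Big)^M, \tag{1}
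$$

where $v$ and $v'$ are independent. The total variation distance between the two laws is at most $\frac12\sqrt{\chi^2_M}$.

## 3 Problem setup

### 3.1 PAC verification

Let $P$ be an unknown distribution on a space $\mathcal Z$. Let $L_P(h)$ be the expected loss of a hypothesis $h$, and let $L_P^*=\inf_{w\in W}L_P(w)$. The verifier holds $m$ private i.i.d. samples from $P$, which we call trusted. The honest prover holds $n$ further samples. After they interact, the verifier either rejects or outputs a hypothesis.

The pair is an *$(\varepsilon,\delta)$-verification protocol* if the following hold for every $P$.

- *Completeness.* With the honest prover, with probability at least $1-\delta$ the verifier outputs some $h$ with $L_P(h)\le L_P^*+\varepsilon$.
- *Soundness.* With any prover, even one that knows $P$ and has unlimited resources, the verifier outputs an $h$ with $L_P(h)>L^*_P+\varepsilon$ with probability at most $\delta$.

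The protocol is *proper* if its output always lies in $W$. This is the standard requirement, and we say so explicitly when we drop it.

### 3.2 Assumptions

We consider risks $L_P(w)=\mathbb E_Pf(w,Z)$ under two conditions.

$(A_0)$ The loss $f:W\times\mathcal Z\to\mathbb R$ is measurable. There is a measurable $g:W\times\mathcal Z\to\mathcal H$ with $\|g\|\le1$ such that $f(w',z)\ge f(w,z)+\langle g(w,z),w'-w\rangle$ for all $w,w',z$.

$(A_1)$ $f\ge0$, and $f(0,z)\le1$ for all $z$.

Condition $(A_0)$ says that $f(\cdot,z)$ is convex and 1-Lipschitz, with subgradient $g$. In particular, $L_P$ attains its minimum on $W$.

The main examples are *margin losses* $f(w,(x,y))=\ell(y\langle w,x\rangle)$ with $\|x\|\le1$ and $y\in\{\pm1\}$. These include the hinge loss $\ell(t)=(1-t)_+$ and the logistic loss $\ell(t)=\log(1+e^{-t})$. Taking $x$ to be the feature vector of a kernel bounded by one gives the corresponding kernel machines.

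Stochastic gradient descent learns any such problem from $O(B^2/\varepsilon^2)$ samples (Shalev-Shwartz and Ben-David, 2014, Chapter 14). This is optimal for the hinge loss. Indeed, $W$ realizes every labeling of $\lfloor B^2\rfloor$ orthonormal points, and the excess hinge risk dominates the excess classification error (Bartlett et al., 2006). So the agnostic VC lower bound applies (Anthony and Bartlett, 1999, Theorem 5.2). The same embedding turns the bound of Mutreja and Shafer (2023) into $m=\Omega(B/\varepsilon^2)$.

## 4 Spectral regularized verification

### 4.1 Construction of the statistics and the protocol

The prover sends $z_1,\dots,z_n\in\mathcal Z$, claimed to be i.i.d. from $P$. The verifier sets $w_1=0$ and computes

$$
g_i=g(w_i,z_i),\qquad w_{i+1}=\operatorname{Proj}_W\Big(w_i-\frac{B}{\sqrt n}\,g_i\Big),\qquad \bar w=\frac1n\sum_{i=1}^n w_i,\qquad \bar g=\frac1n\sum_{i=1}^n g_i. \tag{2}
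$$

Fix the message. For $Z\sim P$ and an independent uniform index $I\in\{1,\dots,n\}$, define

$$
\xi=g(w_I,Z),\qquad \zeta=\langle\xi,w_I\rangle,\qquad r=\mathbb E\xi-\bar g,\qquad \Gamma=\mathbb E\zeta+B\|\bar g\|. \tag{3}
$$

Each trusted sample yields one independent copy of $(\xi,\zeta)$. The excess risk of $\bar w$ is at most $\Gamma+B\|r\|$, and both terms are small if the prover is honest. The verifier will check $\Gamma$ directly. It will check $r$ only in the directions that matter.

For absolute constants $C_1,C_2$ chosen in Proposition A.2, put

$$
N=B^{4/3}(\log B)^{1/3},\qquad \lambda=\frac{\log B}{N},\qquad \eta=\frac{\varepsilon}{11},\qquad s=\lceil C_1N\rceil,\qquad k=\Big\lceil \frac{C_2N}{\eta^2}\Big\rceil .
$$

These choices satisfy

$$
B\le N\le B^2,\qquad B^{-2}\le\lambda\le1,\qquad \sqrt\lambda\,B^2=N. \tag{4}
$$

One *check* uses $s+2k$ fresh copies of $(\xi,\zeta)$. The first $s$ copies, $\xi'_1,\dots,\xi'_s$, define

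$$
\hat\Sigma=\frac1s\sum_{j=1}^s\xi'_j\otimes\xi'_j,\qquad \Pi=\hat\Sigma\hat\Sigma_\lambda^{-1},\qquad R=I-\Pi=\lambda\hat\Sigma_\lambda^{-1},
$$

$$
\hat K=\Big\{v\in W:\ \frac1s\sum_{j=1}^s|\langle v,\xi'_j\rangle|\le2\Big\}.
$$

The other copies form two batches of size $k$. For $b=1,2$, let $\hat r_b$ be the mean of $\xi-\bar g$ over batch $b$. Let $\bar\zeta$ be the mean of $\zeta$ over the first batch. The three statistics are

$$
T_0=\bar\zeta+B\|\bar g\|,\qquad T_1=\sup_{v\in\hat K}\langle\Pi\hat r_1,v\rangle,\qquad T_2=\langle R\hat r_1,R\hat r_2\rangle .
$$

The check *passes* if

$$
T_0\le\frac\varepsilon4,\qquad T_1\le\frac{5\eta}{16},\qquad T_2\le\frac{\eta^2}{8B^2}.
$$

**Algorithm 1.**

1. The prover sends $n=\lceil 8\cdot88^2B^2\varepsilon^{-2}\log(8/\delta)\rceil$ examples.
2. The verifier computes (2).
3. The verifier runs $J=\lceil4\log(2/\delta)\rceil$ independent checks. It outputs $\bar w$ if more than half of them pass, and rejects otherwise.

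### 4.2 Sample complexity of the protocol

The first result is proved in Section 7.1.

**Theorem 1 (Verification of convex learning).** *Suppose $(A_0)$ and $(A_1)$ hold, and let $\varepsilon,\delta\in(0,1)$. Algorithm 1 is a proper $(\varepsilon,\delta)$-verification protocol with*

$$
m=O\Big(\frac{B^{4/3}(\log B)^{1/3}}{\varepsilon^2}\log\frac2\delta\Big),\qquad n=O\Big(\frac{B^2}{\varepsilon^2}\log\frac2\delta\Big).
$$

*The implied constants are absolute.*

A single party holding $n+m$ samples could run both sides of a protocol and thereby learn. So for constant $\delta$, the order of $n$ is optimal among protocols with $m=o(B^2/\varepsilon^2)$.

**Remark 1.** (i) Suppose the loss is $G$-Lipschitz on a ball of radius $D$, with $f\ge0$, $f(0,\cdot)\le V$ and $GD\ge2V$. Rescaling gives $m=O((GD)^{4/3}V^{2/3}/\varepsilon^2)$ up to logarithms, compared with $(GD)^2/\varepsilon^2$ for learning.

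(ii) Nonnegativity cannot be dropped. Take $f(w,z)=wz$ on $[-B,B]$ with $z\in\{\pm1\}$. A verifier must then distinguish $\mathbb Ez=2\varepsilon/B$ from $\mathbb Ez=-2\varepsilon/B$, which takes $\Omega(B^2/\varepsilon^2)$ samples.

### 4.3 Minimax lower bounds

In all lower bounds, $\mathcal H$ is infinite-dimensional and $\delta=1/3$. They allow any number of rounds, private coins, and an honest prover with unlimited data. The next two results are proved in Sections 7.2 and 7.3.

**Theorem 2 (Lower bound for SVMs).** *There are absolute constants $c,B_0>0$ such that, for $B\ge B_0$ and $\varepsilon\le1/3$, every proper $(\varepsilon,1/3)$-verification protocol for the hinge loss has $m\ge cB^{4/3}/\varepsilon^2$.*

**Theorem 3 (Lower bound for arbitrary outputs).** *Let $\ell:\mathbb R\to[0,\infty)$ be convex and differentiable at $0$, with $\ell(0)\le1$ and $\ell'(0)<0$. There are $c,\varepsilon_0>0$, depending only on $\ell$, such that for $\varepsilon\le\varepsilon_0$ every $(\varepsilon,1/3)$-verification protocol for the loss $\ell(yh(x))$ has*

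$$
m\ge c\,(B/\varepsilon)^{4/3}-21/\varepsilon^2 .
$$

*This holds even if the output $h$ may be any measurable real function.*

For convex $\ell$, the condition on $\ell'(0)$ is exactly classification calibration (Bartlett et al., 2006). Combining the bounds gives the following, proved in Section 7.4.

**Corollary 4 (Kernel machines).** *Let $\delta=1/3$ and let $B$ be large.*

*(i) For $\varepsilon\le1/3$, the optimal number of trusted samples for properly verifying an SVM lies between $cB^{4/3}/\varepsilon^2$ and $CB^{4/3}(\log B)^{1/3}/\varepsilon^2$.*

*(ii) Fix a small $\varepsilon$ and allow arbitrary outputs. For the hinge loss, the logistic loss, and the squared loss with $|y|\le1$, the optimal number lies between $c_\varepsilon B^{4/3}$ and $C_\varepsilon B^{4/3}(\log B)^{1/3}$.*

### 4.4 Non-convex losses

The ramp loss $\ell(t)=\frac12(1-\operatorname{clip}(t))$ is Lipschitz and satisfies $(A_1)$, but it is not convex. In the *large-margin halfspace* problem, the output is a classifier $h$ and its risk is $P(h(x)\ne y)$. The benchmark $L_P^*$ is replaced by $\inf_{w\in W}P(y\langle w,x\rangle<1)$, which corresponds to margin $1/B$.

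Both problems can be learned from $O(B^2/\varepsilon^2)$ samples (Bartlett and Mendelson, 2002). The following result, proved in Section 7.5, shows that a prover does not help.

**Theorem 5 (No saving without convexity).** *There are absolute constants $c,B_0>0$ such that the following hold for $B\ge B_0$, $\varepsilon\le1/20$ and $\delta=1/3$, even with arbitrary outputs.*

*(i) Verification for the ramp loss requires $m\ge cB^2/\varepsilon^2$.*

*(ii) Verification of large-margin halfspaces requires $m\ge cB^2$.*

## 5 Computational complexity

The honest prover performs no computation. For a kernel machine, every vector in Algorithm 1 lies in the span of the $n+m$ feature vectors, so $O((n+m)^2)$ kernel evaluations suffice. Applying $\Pi$ or $R$ amounts to solving an $s\times s$ linear system.

Projecting $v$ onto the span of the $\xi'_j$ preserves both membership in $\hat K$ and the objective defining $T_1$. Hence $T_1$ is a convex program in at most $s$ variables. By Proposition A.2, it is enough to solve it to accuracy $\eta/20$. The verifier therefore uses polynomially many arithmetic operations. Its saving is in trusted data, and it does not run faster than a learner.

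## 6 Conclusion

For norm-constrained convex learning, an untrusted prover reduces the dependence of the sample size on the norm bound from $B^2$ to $B^{4/3}$. This exponent is optimal for the standard kernel machines, and the saving disappears for the two non-convex problems above.

Two gaps remain. We do not know whether the factor $(\log B)^{1/3}$ can be removed. Also, we have matched the joint dependence on $B$ and $\varepsilon$ for proper verification of the hinge loss, and hence for the class $(A_0)$–$(A_1)$ as a whole, but not for each individual loss.

## 7 Proofs

### 7.1 Proof of Theorem 1

Call a message *good* if $\Gamma\le\varepsilon/8$ and $B\|r\|\le\eta/8$. Call it *bad* if $L_P(\bar w)>L_P^*+\varepsilon$. By Lemma A.1(i), a good message is not bad.

**Step 1: an honest message is good with probability at least $1-\delta/2$.** Write $\gamma=B/\sqrt n$. For $w\in W$, the update (2) gives

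$$
\|w_{i+1}-w\|^2\le\|w_i-w\|^2-2\gamma\langle g_i,w_i-w\rangle+\gamma^2 .
$$

Summing over $i$ and maximizing over $w$ yields the usual regret bound (Zinkevich, 2003):

$$
\frac1n\sum_i\langle g_i,w_i\rangle+B\|\bar g\|\le\frac B{\sqrt n}.
$$

Let $d_i=\int g(w_i,z)\,dP(z)-g_i$. For honest data, the $d_i$ are martingale differences with $\|d_i\|\le2$. Moreover,

$$
r=\frac1n\sum_id_i,\qquad \Gamma\le\frac B{\sqrt n}+\frac1n\sum_i\langle d_i,w_i\rangle .
$$

Put $\kappa=\sqrt{8\log(8/\delta)/n}$. Apply Theorem A.6(i) to $(d_i)$ and to $(\langle d_i,w_i\rangle)$. With probability at least $1-\delta/2$, we get $\|r\|\le\kappa$ and $\Gamma\le2B\kappa$. The choice of $n$ gives $B\kappa\le\varepsilon/88=\eta/8$, so the message is good.

**Step 2: the statistic $T_0$.** From now on, condition on the message, which is independent of the verifier's samples. We have $\mathbb ET_0=\Gamma$. By $(A_0)$ and $(A_1)$,

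$$
-1\le f(w_I,Z)-f(0,Z)\le\zeta\le B .
$$

Hence $\operatorname{Var}\zeta\le\mathbb E(\zeta+1)^2\le(B+1)(\mathbb E\zeta+1)\le2B(\Gamma+1)$.

If $\Gamma\le\varepsilon/8$, Chebyshev's inequality gives $\Pr(T_0>\varepsilon/4)\le144B/(k\varepsilon^2)$. If $\Gamma>\varepsilon/2$, then $\Gamma-\varepsilon/4\ge\Gamma/2$, and so

$$
\Pr(T_0\le\varepsilon/4)\le\frac{8B(\Gamma+1)}{k\Gamma^2}\le\frac{48B}{k\varepsilon^2}.
$$

Both bounds are at most $0.01$ when $C_2$ is large, because $N\ge B$.

**Step 3: one check.** A good message passes with probability at least $0.9$, by Step 2 and Proposition A.2(i).

Now take a bad message. If $\Gamma>\varepsilon/2$, it fails with probability at least $0.99$ by Step 2. Otherwise, Lemma A.1(ii) provides the vector required in Proposition A.2(ii), and it fails with probability at least $0.95$.

**Step 4: repetition.** By Hoeffding's inequality, the final decision on a good or a bad message is wrong with probability at most $e^{-0.32J}\le\delta/2$. This proves soundness and, together with Step 1, completeness. The verifier uses $m=J(s+2k)$ samples. ∎

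### 7.2 Proof of Theorem 2

Let $q=\lfloor B^{2/3}\rfloor\ge2$ and $\theta=3\varepsilon$. In $\mathbb R^{q^2}$, take the points $x_i=e_i-q^{-2}\mathbf 1$ for $1\le i\le q^2$, all with label $1$. They have norm at most one. Let $P_0$ be uniform on these points, so that $\mathbb E_{P_0}x=0$.

Split the indices into $q$ blocks of size $q$. Form a random set $S$ by choosing one index uniformly and independently from each block. Define

$$
P_S(x_i)=\frac{1+\theta u_S(i)}{q^2},\qquad u_S(i)=\frac{1-q\,\mathbf 1_S(i)}{q-1}.
$$

The function $u_S$ sums to zero on each block and takes values in $[-1,1]$. So $P_S$ is a probability distribution and $P_S\le2P_0$.

The vector $w_S=-q\mathbf 1_S$ has norm $q^{3/2}\le B$ and satisfies $\langle w_S,x_i\rangle=1-q\mathbf 1_S(i)$. Its hinge loss at $x_i$ is therefore $q\mathbf 1_S(i)$. Consequently,

$$
L^*_{P_S}\le q\cdot q\cdot\frac{1-\theta}{q^2}=1-3\varepsilon .
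$$

For $w\in W$, let $\phi_w(x)=1-\langle w,x\rangle$. This function is at most the hinge loss of $w$, and its mean under $P_0$ is $1$. Since $\mathbb E_{P_0}\langle w,x\rangle^2\le B^2/q^2$, its variance under $P_0$ and under every $P_S$ is at most $2B^2/q^2\le8B^{2/3}$. Lemma A.4 now gives

$$
\chi^2_M>0.04\qquad\text{for }M=m+\lceil160B^{2/3}/\varepsilon^2\rceil .
$$

For independent $S$ and $S'$, the overlap $X=|S\cap S'|$ is binomial with parameters $q$ and $1/q$. Summing block by block,

$$
\frac1{q^2}\sum_i(1+\theta u_S(i))(1+\theta u_{S'}(i))=1+\frac{\theta^2(X-1)}{(q-1)^2}.
$$

With $\tau=M\theta^2/(q-1)^2$, identity (1) gives

$$
1+\chi^2_M\le\mathbb Ee^{\tau(X-1)}\le\exp(e^\tau-1-\tau).
$$

The right side is below $1.04$ if $\tau\le1/4$. Hence $M>(q-1)^2/(36\varepsilon^2)$, which proves the theorem for large $B$. ∎

### 7.3 Proof of Theorem 3

We use the following construction here and in Section 7.5. Let $y$ be a uniform sign, let $G$ be an independent random vector in $\mathbb R^d$, and set

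$$
x=\frac{yG}{\max(\|G\|,2\sqrt d)}. \tag{5}
$$

Under $P_0$, $G$ is standard Gaussian, so $x$ is independent of $y$. Under $P_v$, where $v$ is a unit vector, $\langle G,v\rangle$ has a prescribed law $A$. The component of $G$ orthogonal to $v$ is an independent standard Gaussian. The prior on $v$ is uniform. The vector $Bv\in W$ has margin

$$
U=y\langle Bv,x\rangle=\frac{B\langle G,v\rangle}{\max(\|G\|,2\sqrt d)}. \tag{6}
$$

Let $a=-\ell'(0)$. Choose $t_0\in(0,1]$ such that $\ell(t)\le\ell(0)-at/2$ on $[0,t_0]$, and put $\varepsilon_0=\min(1,at_0/16)$. Set

$$
\tau=16\varepsilon/a\le t_0,\qquad d=\lceil(B/\tau)^{4/3}\rceil,\qquad \theta=2\tau\sqrt d/B\le\sqrt d .
$$

Let $A$ be Gaussian with mean $\theta$ and variance $1-\beta$.

First take $\beta=1$. Then $0<U\le\tau$. Since $\mathbb E\|G\|^2=d-1+\theta^2\le2d$, Markov's inequality shows that $U=\tau$ with probability at least $1/2$. Hence $\mathbb E\ell(U)\le\ell(0)-a\tau/4=\ell(0)-4\varepsilon$. By dominated convergence, we can fix $\beta\in(0,1)$ such that $L^*_{P_v}\le\ell(0)-3\varepsilon$ for every $v$.

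For any measurable $h$, define

$$
\phi_h(x,y)=\ell(0)\Big[1-\operatorname{clip}\Big(\frac{a\,y\,h(x)}{\ell(0)}\Big)\Big].
$$

We have $\ell(t)\ge\max\{0,\ell(0)-at\}$, so $\phi_h(x,y)\le\ell(yh(x))$. The function $\phi_h$ takes values in $[0,2\ell(0)]$, so its variance is at most one. Its mean under $P_0$ is $\ell(0)$. Lemma A.4 gives $\chi^2_M>0.04$ for $M=m+\lceil20/\varepsilon^2\rceil$.

Suppose that $M\le(B/\tau)^{4/3}/60$. Then $d\ge60M$. Also $d\le2(B/\tau)^{4/3}$, so

$$
\frac{M}{2(d-1-2M)}\le\frac1{114},\qquad \frac{M^2\theta^4}{d}=16M^2d\Big(\frac\tau B\Big)^4\le\frac{32}{3600}.
$$

Lemma A.5(i) then gives $\chi^2_M<0.04$, a contradiction. Hence $M>(B/\tau)^{4/3}/60$, which is the claimed bound. ∎

### 7.4 Proof of Corollary 4

Part (i) combines Theorems 1 and 2. For the hinge and logistic losses, part (ii) combines Theorems 1 and 3.

For the squared loss, the lower bound is Theorem 3 with $\ell(t)=(1-t)^2/4$. For the upper bound, let $\tilde\ell(t,y)=(t-y)^2/4$ for $|t|\le1$, and extend it by its tangent lines outside $[-1,1]$. This loss satisfies $(A_0)$ and $(A_1)$, and

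$$
(\operatorname{clip}(t)-y)^2\le4\tilde\ell(t,y)\le(t-y)^2 .
$$

Apply Theorem 1 to $\tilde\ell$ with accuracy $\varepsilon/4$, and output $x\mapsto\operatorname{clip}(\langle\bar w,x\rangle)$. ∎

### 7.5 Proof of Theorem 5

Use construction (5) with $d=\lfloor B^2/400\rfloor$, and take $B_0$ large enough that $d\ge25$. Let $t_1=\sqrt{2\log2}$ and

$$
\psi(t)=\operatorname{sign}(t)\operatorname{sign}(t_1-|t|).
$$

For a standard normal variable $Y$, we have $\mathbb E[|Y|\mathbf 1\{|Y|>t_1\}]=e^{-t_1^2/2}\,\mathbb E|Y|=\frac12\mathbb E|Y|$. Therefore

$$
\mathbb E[\psi(Y)Y]=0,\qquad \mathbb E[\psi(Y)\operatorname{sign}(Y)]=2\Pr(|Y|<t_1)-1>0.52 .
$$

For $\theta\in(0,1]$, let $A$ have density $1+\theta\psi$ with respect to the standard normal law.

Under $P_0$, the margin $U$ in (6) is symmetric and has the sign of $\langle G,v\rangle$. Since $2\sqrt d/B\le0.1$,

$$
P_0(|U|<1)\le\Pr(|Y|<0.1)+P_0(\|G\|^2>4d)\le0.08+\frac2{9d}\le0.09 .
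$$

(i) Take $\theta=20\varepsilon$. The ramp risk of $Bv$ under $P_v$ equals

$$
\frac12-\frac\theta2\,\mathbb E_{P_0}\big[\psi(\langle G,v\rangle)\operatorname{clip}(U)\big]\le\frac12-\frac\theta2(0.52-0.09)\le\frac12-3\varepsilon .
$$

Let $\phi_h$ be the ramp loss of $h$. Its mean under $P_0$ is $1/2$, and its variance is at most $1/4$. Lemmas A.4 and A.5(ii) give

$$
m+\lceil5/\varepsilon^2\rceil>\frac{d}{30\theta^2}=\frac{d}{12000\,\varepsilon^2}.
$$

This proves (i) for large $B$.

(ii) It suffices to treat $\varepsilon=1/20$. Take $\theta=1$, so that $P_v\le2P_0$. Then

$$
P_v(U<1)\le P_v(U\le0)+2P_0(0<U<1)\le\frac{1-0.52}2+0.09\le\frac12-3\varepsilon .
$$

Apply the same two lemmas with $\phi_h=\mathbf 1\{h(x)\ne y\}$. They give $m+2000>d/30$, which proves (ii). ∎

## A Technical Results

**Lemma A.1 (Witness of suboptimality).** *Suppose $(A_0)$ and $(A_1)$ hold, and let $\varepsilon\le1$. The following hold for every message, with the notation (3).*

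*(i) $L_P(\bar w)-L_P^*\le\Gamma+B\|r\|$.*

*(ii) If $\Gamma\le\varepsilon/2$ and $L_P(\bar w)>L^*_P+\varepsilon$, then some $v\in W$ satisfies $\mathbb E|\langle v,\xi\rangle|\le1$ and $\langle r,v\rangle\ge\varepsilon/11$.*

*Proof.* Let $w^*$ minimize $L_P$ on $W$. Put $X=\langle\xi,w^*\rangle$ and $\Delta=-\langle r,w^*\rangle$. By $(A_0)$,

$$
f(w_I,Z)-f(w^*,Z)\le\zeta-X. \tag{A.1}
$$

Also,

$$
-\mathbb EX=\Delta-\langle\bar g,w^*\rangle\le\Delta+B\|\bar g\|. \tag{A.2}
$$

Take expectations in (A.1) and apply Jensen's inequality. This gives $L_P(\bar w)-L^*_P\le\Gamma+\Delta$, which proves (i). Under the hypotheses of (ii), it also gives $\Delta>\varepsilon/2$.

Let $Y=\zeta+1+f(w^*,Z)$. Since $f\ge0$, (A.1) implies $X\le Y$. Since $\zeta\ge f(w_I,Z)-f(0,Z)\ge-1$, we have $Y\ge0$. These two facts give $|X|\le2Y-X$.

Now $L^*_P\le L_P(0)\le1$. Together with (A.2), this yields

$$
\mathbb E|X|\le2\mathbb E\zeta+4+\Delta+B\|\bar g\|\le4+2\Gamma+\Delta\le5+\Delta .
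$$

Set $v=-w^*/(5+\Delta)$. Then $v\in W$ and $\mathbb E|\langle v,\xi\rangle|\le1$. Finally, $\langle r,v\rangle=\Delta/(5+\Delta)\ge\varepsilon/11$. ∎

**Proposition A.2 (Gradient test).** *There are absolute constants $C_1,C_2$ such that the following hold. Let $\xi$ be any random vector with $\|\xi\|\le1$, let $\bar g\in\mathcal H$, and put $r=\mathbb E\xi-\bar g$.*

*(i) If $B\|r\|\le\eta/8$, then with probability at least $0.95$ both $T_1\le\eta/4$ and $T_2\le\eta^2/(8B^2)$.*

*(ii) If some $v\in W$ satisfies $\mathbb E|\langle v,\xi\rangle|\le1$ and $\langle r,v\rangle\ge\eta$, then with probability at least $0.95$ either $T_1\ge3\eta/8$ or $T_2>\eta^2/(8B^2)$.*

*Proof.* Let $\Sigma=\mathbb E\,\xi\otimes\xi$. By Lemma A.3 and (4), the event

$$
\Sigma\preceq2\hat\Sigma_\lambda \tag{A.3}
$$

fails with probability at most $8B^{2-C_1/10}$. Fix $C_1\ge100$ such that this is at most $0.01$ for all $B\ge2$. Condition on $\xi'_1,\dots,\xi'_s$ satisfying (A.3), and write $e_b=\hat r_b-r$.

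*Large directions.* Let $u_j=\hat\Sigma_\lambda^{-1}\xi'_j$. Then $\|u_j\|\le1/\lambda$, and by (A.3),

$$
\langle u_j,\Sigma u_j\rangle\le2\langle\xi_j',\hat\Sigma_\lambda^{-1}\xi_j'\rangle\le2/\lambda .
$$

So $\langle u_j,e_1\rangle$ is an average of $k$ independent centered variables, each bounded by $2/\lambda$ and with variance at most $2/\lambda$. Bernstein's inequality and a union bound give

$$
\Pr\Big(\max_j|\langle u_j,e_1\rangle|>\frac\eta{16}\Big)\le2s\exp\Big(-\frac{k\lambda\eta^2}{1536}\Big)\le2(C_1+1)B^{2-C_2/1536}.
$$

This is at most $0.01$ for large $C_2$. For every $v$, we have the identity

$$
\langle\Pi e_1,v\rangle=\frac1s\sum_j\langle u_j,e_1\rangle\langle\xi'_j,v\rangle .
$$

By the definition of $\hat K$, it follows that with probability at least $0.99$,

$$
\sup_{v\in\hat K}|\langle\Pi e_1,v\rangle|\le\eta/8. \tag{A.4}
$$

*Small directions.* Let $\nu=\|Rr\|$ and $\nu_0=\eta/(2B)$. Let $D$ be the covariance operator of $R\xi$. By (A.3),

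$$
D\preceq R\Sigma R\preceq2\lambda^2\hat\Sigma_\lambda^{-1}\preceq2\lambda I .
$$

Since $\|R\|\le1$, we also have $\operatorname{Tr}D\le1$. Hence $\operatorname{Tr}D^2\le2\lambda$. The three terms in

$$
T_2-\nu^2=\langle Rr,Re_1\rangle+\langle Rr,Re_2\rangle+\langle Re_1,Re_2\rangle
$$

are centered and uncorrelated. Therefore

$$
\mathbb E(T_2-\nu^2)^2=\frac{2\langle Rr,DRr\rangle}k+\frac{\operatorname{Tr}D^2}{k^2}\le\frac{4\lambda\nu^2}k+\frac{2\lambda}{k^2}.
$$

Put $p=\sqrt\lambda/(k\nu_0^2)$. By (4), $p\le4/C_2$. Chebyshev's inequality and $\lambda\le1$ show that

$$
|T_2-\nu^2|<\tfrac14\max(\nu,\nu_0)^2 \tag{A.5}
$$

fails with probability at most $64p+32p^2$. This is at most $0.01$ for large $C_2$.

Thus (A.3), (A.4) and (A.5) hold together with probability at least $0.97$. The threshold $\eta^2/(8B^2)$ equals $\nu_0^2/2$.

*Proof of (i).* Since $\|\Pi\|\le1$, (A.4) gives $T_1\le B\|r\|+\eta/8\le\eta/4$. Also $\nu\le\|r\|\le\nu_0/4$, so (A.5) gives $T_2\le\nu_0^2/16+\nu_0^2/4<\nu_0^2/2$.

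*Proof of (ii).* The variable $|\langle v,\xi\rangle|$ lies in $[0,B]$ and has mean at most one, so its variance is at most $B$. Hence $v\in\hat K$, except with probability $B/s\le0.01$.

If $\nu\ge\nu_0$, then (A.5) gives $T_2>3\nu_0^2/4$. If $\nu<\nu_0$, then

$$
\langle\Pi r,v\rangle=\langle r,v\rangle-\langle Rr,v\rangle\ge\eta-B\nu>\eta/2,
$$

and (A.4) gives $T_1\ge3\eta/8$. ∎

The next lemma is standard. We include the derivation for completeness.

**Lemma A.3 (Regularized covariance).** *Let $\|\xi\|\le1$, $\Sigma=\mathbb E\,\xi\otimes\xi$, $0<\lambda\le1$ and $s\lambda\ge10$. Then $\Sigma_\lambda\preceq2\hat\Sigma_\lambda$ with probability at least $1-(8/\lambda)e^{-s\lambda/10}$.*

*Proof.* Let $Y_j=\Sigma_\lambda^{-1/2}\xi'_j$ and $S=\mathbb E\,Y_j\otimes Y_j$. Then $\|Y_j\|^2\le1/\lambda$, $S\preceq I$ and $\operatorname{Tr}S\le1/\lambda$. The operators $X_j=S-Y_j\otimes Y_j$ are centered and satisfy $X_j\preceq I$ and $\mathbb EX_j^2\preceq S/\lambda$.

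Suppose first that the dimension is finite. Obtain $S'$ from $S$ by raising its largest eigenvalue to one, and let $V=sS'/\lambda$. Then $\|V\|=s/\lambda$ and $\operatorname{Tr}V/\|V\|\le2/\lambda$. The condition $s\lambda\ge10$ allows $t=s/2$ in Theorem A.6(ii), which gives

$$
\Pr\Big(\lambda_{\max}\Big(\sum_jX_j\Big)>\frac s2\Big)\le\frac8\lambda\exp\Big(-\frac{s^2/8}{s/\lambda+s/6}\Big)\le\frac8\lambda e^{-s\lambda/10}.
$$

In infinite dimension, apply this bound to the projections of the $Y_j$ onto an increasing sequence of finite-dimensional subspaces with dense union, and pass to the limit.

Outside the exceptional event, $\Sigma-\hat\Sigma\preceq\frac12\Sigma_\lambda$. This is equivalent to the claim. ∎

**Lemma A.4 (Verification implies testing).** *Suppose that $P_0$, $(P_v)$ and $b\in\mathbb R$ satisfy $L^*_{P_v}\le b-3\varepsilon$ for all $v$. Suppose also that each admissible output $h$ has a function $\phi_h$ such that:*

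- *$\phi_h$ is pointwise at most the loss of $h$;*
- *$\mathbb E_{P_0}\phi_h=b$;*
- *$\phi_h$ has variance at most $\sigma^2$ under $P_0$ and under every $P_v$.*

*If an $(\varepsilon,1/3)$-verification protocol uses $m$ trusted samples, then $\chi^2_M>0.04$ for $M=m+\lceil20\sigma^2/\varepsilon^2\rceil$.*

*Proof.* Given $M$ samples, run the verifier on the first $m$. Simulate the honest prover using independent samples from $P_0$. Declare "null" if the verifier outputs some $h$ and the mean of $\phi_h$ over the remaining samples exceeds $b-\varepsilon$. By Chebyshev's inequality, this mean deviates from its expectation by $\varepsilon$ or more with probability at most $1/20$.

Under $P_0$, completeness shows that "null" has probability at least $2/3-1/20$.

Under $P_v$, the simulated prover is one possible cheating prover. By soundness, except with probability $1/3$, any output $h$ satisfies $\mathbb E_{P_v}\phi_h\le L_{P_v}(h)\le b-2\varepsilon$. So "null" has probability at most $1/3+1/20$.

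The total variation distance between $P_0^M$ and the mixture therefore exceeds $0.1$. This forces $\chi_M^2>0.04$. ∎

**Lemma A.5 (Hidden directions).** *Consider construction (5) with a uniform prior on $v$.*

*(i) If $A$ is Gaussian with mean $\theta$ and variance $1-\beta\in(0,1)$, and $2M<d-1$, then*

$$
1+\chi^2_M\le\exp\Big(\frac M{2(d-1-2M)}+\frac{M^2\theta^4}d\Big).
$$

*(ii) Let $A$ have density $1+\theta\psi$ with respect to the standard normal law. Assume that $\psi$ is odd, $|\psi|\le1$, $0<\theta\le1$, and $\psi$ is orthogonal to linear functions. If $M\theta^2\le d/30$, then $\chi^2_M\le0.04$.*

*Proof.* By data processing, it suffices to bound the divergence for samples of $G$. Let $H_j$ be the monic Hermite polynomials, let $a_j=\mathbb E_AH_j/\sqrt{j!}$, and put $\rho=\langle v,v'\rangle$. The inner integral in (1) equals $\sum_{j\ge0}a_j^2\rho^j$.

The variable $\rho$ is symmetric, and its even moments are at most those of a centered Gaussian with variance $1/d$. Hence

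$$
\mathbb Ee^{t\rho}\le e^{t^2/(2d)},\qquad \mathbb Ee^{t\rho^2}\le(1-2t/d)^{-1/2}\quad(0\le t<d/2). \tag{A.6}
$$

(i) Here $\mathbb E_AH_j=\beta^{j/2}H_j(\theta/\sqrt\beta)$. Mehler's formula gives

$$
\sum_ja_j^2\rho^j=(1-\beta^2\rho^2)^{-1/2}\exp\Big(\frac{\theta^2\rho}{1+\beta\rho}\Big)\le(1-\rho^2)^{-1/2}e^{\theta^2\rho}.
$$

Since $1-\rho^2$ has the Beta$\big(\frac{d-1}2,\frac12\big)$ distribution,

$$
\mathbb E(1-\rho^2)^{-M}=\prod_{j=1}^M\frac{d-2j}{d-1-2j}\le\exp\Big(\frac M{d-1-2M}\Big).
$$

The claim follows from (1), the Cauchy–Schwarz inequality and (A.6).

(ii) Here $a_0=1$, $a_1=0$ and $\sum_{j\ge2}a_j^2\le\theta^2$. So the inner integral is at most $1+\theta^2\rho^2$. By (1) and (A.6),

$$
1+\chi^2_M\le(1-2M\theta^2/d)^{-1/2}\le(14/15)^{-1/2}<1.04 .
$$

∎

**Theorem A.6 (Cited inequalities).**

*(i) (Pinelis, 1994, Theorem 3.5.) If $d_1,\dots,d_n$ are martingale differences in a separable Hilbert space with $\|d_i\|\le b$, then*

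$$
\Pr\Big(\Big\|\sum_id_i\Big\|\ge t\Big)\le2e^{-t^2/(2nb^2)}.
$$

*(ii) (Tropp, 2015, Theorem 7.7.1.) Let $X_j$ be finitely many independent centered symmetric random matrices with $\lambda_{\max}(X_j)\le1$ and $\sum_j\mathbb EX_j^2\preceq V$. Then, for $t\ge\sqrt{\|V\|}+1/3$,*

$$
\Pr\Big(\lambda_{\max}\Big(\sum_jX_j\Big)\ge t\Big)\le4\,\frac{\operatorname{Tr}V}{\|V\|}\exp\Big(-\frac{t^2/2}{\|V\|+t/3}\Big).
$$
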